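\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Levi decompositions via derivations]{Levi decompositions of $H$-(co)module Lie algebras via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf algebra over a field of characteristic $0$ with a normalized $\ad$-invariant integral. A.\,S.~Gordienko proved that a finite dimensional $H$-comodule Lie algebra whose solvable radical is $H$-coinvariant has an $H$-coinvariant Levi subalgebra. We give a short proof of this theorem that needs no equivariant cohomology. A subalgebra complementary to an Abelian ideal is the kernel of a derivation, and the average of this derivation is an $H$-colinear derivation whose kernel is again a complement. We also recover the versions of the theorem for actions of semisimple Hopf algebras, for gradings by arbitrary groups, and for rational actions of reductive groups.
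\end{abstract}

\maketitle

When a Lie algebra carries a grading, a group action, or a Hopf algebra (co)action, one would like to have a Levi subalgebra compatible with this structure. In 1956 G.\,D.~Mostow~\cite{Mostow} found such a subalgebra for a completely reducible group of automorphisms, and in 1957 E.\,J.~Taft~\cite{Taft} treated finite groups acting on several classes of algebras. In 1999 D.~\c Stefan and F.~Van Oystaeyen~\cite{SteVanOyst} used $\ad$-invariant integrals to obtain coinvariant Wedderburn~--- Mal'cev decompositions of associative comodule algebras. Lie algebras graded by a finite group were considered by D.~Pagon, D.~Repov\v s, and M.\,V.~Zaicev~\cite{PaReZai}. In 2012 A.\,S.~Gordienko~\cite[Theorem~2]{Gordienko} proved the Levi theorem for comodule Lie algebras over any Hopf algebra with a normalized $\ad$-invariant integral (see also~\cite[Theorem~4.25]{GordienkoSurvey}).

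The argument in~\cite{Gordienko} starts with a colinear section of $L \to L/R$, where $R$ is the solvable radical of $L$, and corrects it to a homomorphism. For this purpose, symmetric $(H,L)$-modules and a second colinear cohomology group are introduced, and this group is shown to vanish by a long computation with cochains.

Here we prove the same theorem under the same hypotheses (Theorem~\ref{TheoremLevi}) with none of these tools. We start with an ordinary complement to an Abelian ideal and look at the projection $p$ along it. This projection is a derivation of $L$, so $p \otimes \id_H$ is a derivation of $L \otimes H$. The coaction embeds $L$ into $L\otimes H$, and the integral gives a bimodule retraction back onto $L$. Composing the three maps, we get a colinear derivation, and its kernel is a coinvariant complement. The whole proof is contained in Section~\ref{SectionLevi}. Its only external input is the ordinary Levi theorem for an Abelian radical. This is an immediate consequence of the second Whitehead lemma, on which~\cite{Gordienko} relies too.

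The ingredients are known. The averaging operator is the one used in~\cite{SteVanOyst} and~\cite{Gordienko}. For associative algebras, its compatibility with bimodule structures amounts to the separability of a forgetful functor, established by A.~Ardizzoni, C.~Menini, and D.~\c Stefan~\cite{AMS, Ardizzoni} (see also J.~Bichon~\cite[Section~5]{Bichon}). The description of complements by derivations is classical, and Lemma~\ref{LemmaComplement} resembles W.~Gasch\"utz's splitting theorem for groups~\cite{Gaschutz}. Our contribution is to combine them, averaging a derivation instead of a cochain.

In Section~\ref{SectionConsequences}, which is not needed for Theorem~\ref{TheoremLevi}, we deduce the remaining Levi type statements of~\cite{Gordienko}.

\section{Introduction}

\subsection{Comodule Lie algebras}
Throughout, $H$ is a Hopf algebra over a field $F$ with comultiplication $\Delta(h)=h_{(1)}\otimes h_{(2)}$, counit $\varepsilon$, and antipode $S$. The coaction of a right $H$-comodule is written as $\rho(a)=a_{(0)}\otimes a_{(1)}$. Subcomodules are also called \textit{coinvariant} subspaces, and comodule homomorphisms are called \textit{colinear} maps.

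For a Lie algebra $L$, we make $L\otimes H$ a nonassociative algebra by
$$[a\otimes g,\ b\otimes h] := [a,b]\otimes gh.$$
This product need not be anticommutative. An \textit{$H$-comodule Lie algebra} is a Lie algebra $L$ with a coaction $\rho\colon L \to L\otimes H$ such that $\rho([a,b])=[\rho(a),\rho(b)]$ for all $a,b\in L$. Sums, intersections, and commutators of coinvariant subspaces are coinvariant, and the quotient by a coinvariant ideal is again an $H$-comodule Lie algebra.

\subsection{Integrals}
A \textit{normalized $\ad$-invariant left integral} is a function $t\in H^*$ such that, for all $g,h \in H$,
\begin{equation}\label{EqIntegral}
t(1)=1,\qquad t(h_{(2)})h_{(1)}=t(h)1,\qquad
t\bigl(g_{(1)}\,h\,S(g_{(2)})\bigr)=\varepsilon(g)t(h).
\end{equation}
A function with the first two properties exists if and only if $H$ is cosemisimple. In each of the following standard examples~\cite{SteVanOyst}, the third property holds as well, and $S^2=\id_H$.

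\begin{example}\label{ExampleSemisimple}
Let $H$ be finite dimensional and semisimple or cosemisimple, and let $F$ be of characteristic $0$. By the Larson~--- Radford theorem, $H$ and $H^*$ are both semisimple and cosemisimple, and $S^2=\id_H$. Moreover, $t(gh)=t(hg)$ (see~\cite[Theorem~7.4.6 and Exercise~7.4.7]{DNR}). Hence $t(g_{(1)}hS(g_{(2)}))=t(hS(g_{(2)})g_{(1)})=\varepsilon(g)t(h)$. Here $H$-module Lie algebras are the same as $H^*$-comodule Lie algebras.
\end{example}

\begin{example}\label{ExampleGraded}
Let $H=FG$ for any group $G$, and let $t(h)$ be the coefficient of $1$ in $h$. Here coactions are $G$-gradings.
\end{example}

\begin{example}\label{ExampleReductive}
Let $H=\mathcal O(G)$ for a reductive affine algebraic group $G$ over an algebraically closed field of characteristic $0$. This Hopf algebra is cosemisimple, and $\ad$-invariance follows from its commutativity. Here coactions are rational $G$-actions by automorphisms.
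\end{example}

\section{Coinvariant Levi subalgebras}\label{SectionLevi}

In this section $L$ is an $H$-comodule Lie algebra and $t\in H^*$ satisfies~(\ref{EqIntegral}). Define a linear map
$$E\colon L\otimes H \to L,\qquad E(b\otimes h):=t\bigl(b_{(1)}S(h)\bigr)\,b_{(0)}.$$

\begin{lemma}\label{LemmaRetraction}
For all $a,b\in L$, $h\in H$, and $u\in L\otimes H$, we have
\begin{enumerate}
\item[(i)] $E\rho(a)=a$;
\item[(ii)] $E([\rho(a),u])=[a,E(u)]$ and $E([u,\rho(a)])=[E(u),a]$;
\item[(iii)] $\rho E(b\otimes h)=E(b\otimes h_{(1)})\otimes h_{(2)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $E\rho(a)=t(a_{(1)}S(a_{(2)}))\,a_{(0)}=t(1)a=a$.

(ii) We may take $u=b\otimes h$. The $\ad$-invariance of $t$ and the antipode axiom give, respectively,
\begin{align*}
E([\rho(a),u])&=t\bigl(a_{(1)}b_{(1)}S(h)S(a_{(2)})\bigr)\,[a_{(0)},b_{(0)}]=[a,E(u)],\\
E([u,\rho(a)])&=t\bigl(b_{(1)}a_{(1)}S(a_{(2)})S(h)\bigr)\,[b_{(0)},a_{(0)}]=[E(u),a].
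\end{align*}

(iii) For $g\in H$, the second equality in~(\ref{EqIntegral}), applied to $gS(h_{(1)})$, yields
$$t\bigl(gS(h_{(1)})\bigr)\,h_{(2)}
=t\bigl(g_{(2)}S(h_{(1)})\bigr)\,g_{(1)}S(h_{(2)})h_{(3)}
=t\bigl(g_{(2)}S(h)\bigr)\,g_{(1)}.$$
Therefore, $E(b\otimes h_{(1)})\otimes h_{(2)}=t(b_{(2)}S(h))\,b_{(0)}\otimes b_{(1)}=\rho E(b\otimes h)$.
\end{proof}

\begin{lemma}\label{LemmaComplement}
Let $I$ be a coinvariant Abelian ideal of $L$. If $I$ has a complementary subalgebra in $L$, then it has a coinvariant one.
\end{lemma}
\begin{proof}
Let $p$ be the projection of $L$ onto $I$ along a complementary subalgebra. Put
$$P:=p\otimes\id_H,\qquad D:=EP\rho\colon L\to L.$$
Since $\rho(I)\subseteq I\otimes H$, we have $D(L)\subseteq E(I\otimes H)\subseteq I$, and $D(a)=E\rho(a)=a$ for $a\in I$ by~(i). By~(iii),
$$\rho D(a)=E\bigl(p(a_{(0)})\otimes a_{(1)}\bigr)\otimes a_{(2)}=D(a_{(0)})\otimes a_{(1)}\text{ for all }a\in L.$$
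Thus $D$ is a colinear projection onto $I$, and $\ker D$ is a coinvariant complement to $I$.

Now $p$ is a derivation: if $x,y\in\ker p$ and $v,w\in I$, then $[v,w]=0$, whence
$$p([x+v,\,y+w])=[v,y]+[x,w]=[v,\,y+w]+[x+v,\,w].$$
Consequently, $P$ is a derivation of $L\otimes H$, and by~(ii)
$$D([a,b])=E\bigl([P\rho(a),\rho(b)]+[\rho(a),P\rho(b)]\bigr)=[D(a),b]+[a,D(b)]$$
for all $a,b\in L$. Hence $\ker D$ is a subalgebra.
\end{proof}

We use the ordinary Levi theorem~\cite[Chapter~III, Section~9]{Jacobson} in the following form: in a finite dimensional Lie algebra over a field of characteristic $0$, an Abelian ideal with a semisimple quotient has a complementary subalgebra.

\begin{theorem}[{\cite[Theorem~2]{Gordienko}}]\label{TheoremLevi}
Assume that $F$ has characteristic $0$ and that $H$ admits a normalized $\ad$-invariant left integral. If the solvable radical $R$ of a finite dimensional $H$-comodule Lie algebra $L$ is coinvariant, then $L=B\oplus R$ for a coinvariant maximal semisimple subalgebra $B$.
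\end{theorem}
\begin{proof}
Among the coinvariant subalgebras $B$ with $B+R=L$, choose one of the least dimension. Then $Q:=B\cap R$ and $Q':=[Q,Q]$ are coinvariant ideals of $B$, and $B/Q\cong L/R$ is semisimple. By the ordinary Levi theorem and Lemma~\ref{LemmaComplement}, the Abelian ideal $Q/Q'$ of $B/Q'$ has a coinvariant complementary subalgebra. Its preimage $B_1\subseteq B$ is a coinvariant subalgebra with
$$B_1+Q=B,\qquad B_1\cap Q=Q'.$$
The first equality gives $B_1+R=L$, so $B_1=B$ by minimality. The second one now reads $Q=[Q,Q]$, and $Q=0$ because $Q$ is solvable.

Thus $L=B\oplus R$, and $B\cong L/R$ is semisimple. It is maximal, since every semisimple subalgebra intersects $R$ trivially.
\end{proof}

\begin{remark}
Lemmas~\ref{LemmaRetraction} and~\ref{LemmaComplement} use neither anticommutativity nor the Jacobi identity. They hold for any comodule algebra over any field, with an ideal of square zero in place of an Abelian one. If we replace $[Q,Q]$ by $Q^2$ and the Levi theorem by the Wedderburn principal theorem, the same proof gives the coinvariant splitting~\cite{SteVanOyst} of a finite dimensional associative algebra with a coinvariant radical and a separable quotient.
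\end{remark}

\section{Stability of the radicals and special cases}\label{SectionConsequences}

In this section $F$ has characteristic $0$, and $L$ is a finite dimensional $H$-comodule Lie algebra with solvable radical $R$ and nilpotent radical (the largest nilpotent ideal) $N$.

In Examples~\ref{ExampleSemisimple}--\ref{ExampleReductive} the assumption on $R$ in Theorem~\ref{TheoremLevi} holds automatically, by the following result of A.\,S.~Gordienko~\cite{GordienkoRadicals}. For completeness we include a proof by traces. This method goes back to V.~Linchenko~\cite{Linchenko}, and A.~Chirvasitu~\cite{Chirvasitu} has recently developed it in greater generality.

\begin{lemma}\label{LemmaRadicals}
If $S^2=\id_H$, then $R$ and $N$ are coinvariant.
\end{lemma}
\begin{proof}
Extend $\ad$ to a homomorphism of unital algebras $T\to\End_F(L)$, where $T$ is the tensor algebra of $L$ with its natural coaction. For a subspace $W\subseteq T$, put
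$$W^\perp:=\{a\in L\mid \tr\ad(aw)=0\text{ for all }w\in W\}.$$
Recall that $R$ is the orthogonal complement of $[L,L]$ with respect to the Killing form~\cite[Chapter~III, Section~5]{Jacobson}, and $N$ consists of all $a\in L$ such that $\ad a$ lies in the Jacobson radical of $\ad T$~\cite[Chapter~II, Section~3]{Jacobson}. In characteristic $0$ the latter radical is the kernel of the trace form. Thus $R=[L,L]^\perp$ and $N=T^\perp$, and it suffices to show that $W^\perp$ is coinvariant whenever $W$ is.

Fix a basis $(e_i)$ of $L$ and write $\rho(e_j)=\sum_i e_i\otimes u_{ij}$. The matrix $U=(u_{ij})$ has the inverse $(S(u_{ij}))$. Since $S^2=\id_H$, we also have
$$\sum_i u_{ij}S(u_{ki})=S\Bigl(\sum_i u_{ki}S(u_{ij})\Bigr)=\delta_{jk}1,$$
so $\tr(UXU^{-1})=(\tr X)1$ for every matrix $X$ over $F$. For $w\in T$ and $b\in L$, we have $\rho((\ad w)b)=(\ad w_{(0)})b_{(0)}\otimes w_{(1)}b_{(1)}$. In matrix form this means $U(\ad w)U^{-1}=(\ad w_{(0)})w_{(1)}$, whence
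$$(\tr\ad w_{(0)})\,w_{(1)}=(\tr\ad w)\,1.$$
If now $W$ is coinvariant, $a\in W^\perp$, and $w\in W$, then
$$\bigl(\tr\ad(a_{(0)}w)\bigr)\,a_{(1)}
=\bigl(\tr\ad(a_{(0)}w_{(0)})\bigr)\,a_{(1)}w_{(1)}S(w_{(2)})
=\bigl(\tr\ad(aw_{(0)})\bigr)\,S(w_{(1)})=0.$$
Therefore, $\rho(a)\in W^\perp\otimes H$.
\end{proof}

The same averaging also splits the solvable radical.

\begin{theorem}[{\cite[Section~7]{Gordienko}}]\label{TheoremBMN}
Assume that $H$ admits a normalized $\ad$-invariant left integral and that $R$ and $N$ are coinvariant. Then for every coinvariant Levi subalgebra $B$ there is a coinvariant subspace $M$ with $R=M\oplus N$ and $[B,M]=0$.
\end{theorem}
\begin{proof}
By the Weyl theorem, $L$ is a completely reducible $B$-module, so there is a projection $p$ of $L$ onto $N$ that commutes with $\ad B$. Define $P$ and $D$ as in the proof of Lemma~\ref{LemmaComplement}. The first paragraph of that proof shows that $D$ is a colinear projection onto $N$. For $b\in B$ and $a\in L$, the inclusion $\rho(b)\in B\otimes H$ and Lemma~\ref{LemmaRetraction}(ii) give
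$$D([b,a])=E([\rho(b),P\rho(a)])=[b,D(a)].$$
Hence $M:=R\cap\ker D$ is a coinvariant complement to $N$ in $R$, and $[B,M]\subseteq M$. Finally, $[L,R]\subseteq N$~\cite[Chapter~II, Section~7]{Jacobson}, so $[B,M]\subseteq M\cap N=0$.
\end{proof}

\begin{corollary}
Let a finite dimensional Lie algebra $L$ over a field $F$ of characteristic $0$ carry one of the following structures:
\begin{enumerate}
\item an action or a coaction of a finite dimensional (co)semisimple Hopf algebra;
\item a grading by an arbitrary group;
\item a rational action of a reductive affine algebraic group by automorphisms, $F$ being algebraically closed.
\end{enumerate}
Then $L=B\oplus M\oplus N$, where $B$ is a maximal semisimple subalgebra, $M\oplus N=R$, $[B,M]=0$, and the subspaces $B$, $M$, $N$ are (co)invariant, respectively graded.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{LemmaRadicals} and Theorems~\ref{TheoremLevi} and~\ref{TheoremBMN} to the Hopf algebras from Examples~\ref{ExampleSemisimple}--\ref{ExampleReductive}.
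\end{proof}

\end{document}
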